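\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title[A short proof of Griesmer's recurrence theorem]{A short proof of Griesmer's recurrence theorem via white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Griesmer proved that $\bigoplus_{n\ge1}\Z/2\Z$ contains a set which is not a set of measurable recurrence, although each of its translates is a set of topological recurrence. We give a short proof, with the same optimal constant $1/2$. The group acts on Gaussian white noise by sign changes. The non-returning set is an intersection of half-spaces, and one fourth-moment estimate controls its measure. This replaces both the recursive construction and the correspondence principle in the original proof. Griesmer's theorems on difference sets and sumsets follow as well.
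\end{abstract}

\maketitle

\section{Introduction}

Let $G=\bigoplus_{n\ge1}\Z/2\Z$. A set $S\subseteq G$ is a \emph{set of measurable recurrence} if, for every measure preserving action $T$ of $G$ on a probability space $(X,\mu)$ and every $D$ with $\mu(D)>0$, some $s\in S$ has $\mu(D\cap T^sD)>0$. It is a \emph{set of topological recurrence} if, for every minimal action $R$ of $G$ by homeomorphisms of a compact metric space and every nonempty open set $O$, some $s\in S$ has $O\cap R^sO\ne\varnothing$.

A set $B\subseteq G$ is \emph{piecewise syndetic} if there is a finite set $F$ such that $F+B$ contains a translate of every finite set. The \emph{upper Banach density} $d^*$ is the supremum of the upper densities along F{\o}lner sequences.

\begin{theorem}[Griesmer \cite{G}]\label{main}
For every $\eps\in(0,\frac12)$ there is a set $S\subseteq G$ with the following properties.
\begin{enumerate}
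\item[(a)] For every $g\in G$, the set $(S+g)\setminus\{0\}$ is a set of topological recurrence.
\item[(b)] There are a measure preserving action $T$ of $G$ on a probability space $(X,\mu)$ and a set $D$ with $\mu(D)>\frac12-\eps$ such that $D\cap T^sD=\varnothing$ for all $s\in S$. In particular, $S$ is not a set of measurable recurrence.
\item[(c)] There is $A\subseteq G$ with $d^*(A)>\frac12-\eps$ such that $A-A$ is disjoint from $S$ and contains no set $g+B-B$ with $g\in G$ and $B$ piecewise syndetic.
\item[(d)] There is $E\subseteq G$ with $d^*(E)>1-\eps$ such that $S+E$ is not piecewise syndetic.
\end{enumerate}
\end{theorem}

Parts (a) and (b) give the main theorem of \cite{G} and its quantitative form (Theorems 1.1 and 1.4 there). They are proved in Section~\ref{sec:main}. Parts (c) and (d) give Theorems 1.2 and 1.6 of \cite{G}, and are proved in Section~\ref{sec:density}.

\subsection*{Previous work}
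K\v r\'i\v z \cite{K} separated topological from measurable recurrence in $\Z$, using Lov\'asz's theorem on Kneser graphs \cite{L}. Forrest \cite{Fo} did the same in $G$. These results do not concern translates. As explained in \cite{GK}, the proofs of K\v r\'i\v z's theorem share one outline: find finite approximate examples, then join them one at a time while controlling the loss of density. Versions of Theorem~\ref{main} in which the translates are only required to be Bohr recurrent are known in $\bigoplus\Z/p\Z$ \cite{GB} and in $\Z$ \cite{GZ}. Recently Liu, Wu, Yang and Zhang \cite{LWYZ} extended the underlying finite colouring bound to odd primes, and announced the separation without translates in every countably infinite abelian group.

The simplest earlier proof of Theorem~\ref{main} that I know is Griesmer's. It derives (a) from Lov\'asz's theorem. Most of its work lies in the non-recurrence: a recursively defined family of iterated majority sets, a second recursion to count their elements, and seven lemmas about them \cite[\S\S4.2--4.5]{G}. The correspondence principle then supplies the action in (b).

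\subsection*{What is new}
The new part is the proof of non-recurrence. We write down $S$, the action and $D$ directly. Disjointness is immediate from the definition of $D$, and the single estimate \eqref{moment} handles all scales at once. There is no induction, no choice of a sparse sequence of scales, and no correspondence principle. Apart from basic probability, we quote only the following classical theorem, which also underlies Lov\'asz's theorem.

\medskip
\noindent\textbf{Borsuk--Ulam theorem} (Lusternik--Schnirelmann form, \cite[Theorem 2.1.1]{M})\textbf{.}
\emph{If $r$ closed sets cover the unit sphere of $\R^r$, then one of them contains two antipodal points.}
\medskip

The model of $G$ by step functions and the use of Hamming balls in it come from \cite{G}. Lemma~\ref{cube} is a version of the claim in the proof of \cite[Lemma 4.1]{G}. Our proof of it adapts the arguments of B\'ar\'any \cite{B} and Greene \cite{Gr} for Kneser graphs. Gaussian actions are a standard construction; see for example \cite{GTW}, and \cite{Fa} for a recent use in bounding the size of returns. The estimate \eqref{moment} is the one in Kolmogorov's proof that Brownian paths are continuous.

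\section{Proof of the main theorem}\label{sec:main}

A \emph{cell of level $n$} is one of the $2^n$ intervals $[j2^{-n},(j+1)2^{-n})$ in $[0,1)$. Let $H_n$ be the group, under multiplication, of functions $[0,1)\to\{\pm1\}$ that are constant on each cell of level $n$. The increasing union $\bigcup_nH_n$ is a countably infinite vector space over $\Z/2\Z$, so we identify it with $G$.

From now on $G$ is written multiplicatively. Its identity is the constant function $\one$, and $g^{-1}=g$. The symbol $-g$ means the negative of the function $g$. For $m\ge1$ put
\[
U_m=\bigcup_{n\ge m}\{u\in H_n:\ u=-1\text{ on at most $n$ of the $2^n$ cells of level $n$}\},
\qquad S_m=-U_m .
\]
We show that $S=S_m$ satisfies Theorem~\ref{main} for all large $m$.

\subsection*{Every translate is topologically recurrent}

\begin{lemma}\label{cube}
Colour $\{\pm1\}^d$ with $r$ colours, and let $h\in\{\pm1\}^d$. Then there are $x,y$ of the same colour whose coordinatewise product $xy$ differs from $h$ in fewer than $r$ coordinates.
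\end{lemma}

\begin{proof}
Regard each point of the unit sphere of $\R^r$ as the coefficient vector of a nonzero polynomial $p$ of degree less than $r$. Say that $x\in\{\pm1\}^d$ \emph{fits} $p$ if, for $1\le j\le d$,
\[
x_j=1\ \text{ when }h_j=1,\qquad x_j\,p(j)\ge0\ \text{ when }h_j=-1 .
\]
Each $x$ fits a closed set of polynomials, and for each $p$ some $x$ fits $p$. So the $r$ sets $\{p:\text{some $x$ of colour $i$ fits }p\}$ are closed and cover the sphere. By the Borsuk--Ulam theorem there are $p$ and $x,y$ of the same colour such that $x$ fits $p$ and $y$ fits $-p$. Then $x_jy_j=h_j$ unless $p(j)=0$, and $p$ has fewer than $r$ roots.
\end{proof}

\begin{proof}[Proof of \textup{(a)}]
Let $g\in G$ and $m,r\ge1$, and take $n\ge\max(m,2r)$ with $g\in H_n$. We claim that
\begin{equation}\label{colour}
\text{every $r$-colouring of $H_n$ has $x\ne y$ of the same colour with $xy\in gS_m$.}
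\end{equation}
Let $h\in H_n$ equal $-1$ on the first $r$ cells and $-g$ elsewhere, and take $x,y$ from Lemma~\ref{cube}. Then $xy=-1$ on at least one of the first $r$ cells, so $x\ne y$. Also $xy$ differs from $-g$ on fewer than $2r\le n$ cells, so $xy\in-gU_m=gS_m$. This proves \eqref{colour}.

Now let $R$ be a minimal action on a compact space $Y$, and let $O\subseteq Y$ be nonempty and open. Finitely many translates $O_1,\dots,O_r$ of $O$ cover $Y$. Fix $z\in Y$, and colour each $x\in G$ by an index $i$ with $R^xz\in O_i$. If $x,y$ from \eqref{colour} have colour $i$, then $R^xz\in O_i\cap R^{xy}O_i$. As $G$ is abelian, $O\cap R^{xy}O\ne\varnothing$.
\end{proof}

\subsection*{The set is not measurably recurrent}

\begin{proof}[Proof of \textup{(b)}]
Let $V$ be the real vector space spanned by the indicators $1_I$ of all cells. By Gram--Schmidt, $V$ has an algebraic basis $e_1,e_2,\dots$ that is orthonormal in $L^2[0,1)$. Let $X\cong\R^{\mathbb N}$ be the space of all linear maps $w\colon V\to\R$, with the measure $\mu$ that makes the coordinates $w(e_k)$ independent standard Gaussians. This is \emph{white noise}: for each $f\in V$, the variable $w(f)$ is a centred Gaussian of variance $\int f^2$. This property determines $\mu$, since it gives the characteristic function of every finite-dimensional marginal. As $(gf)^2=f^2$ for $g\in G$, the action
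\[
(T^gw)(f)=w(gf)
\]
preserves $\mu$. Define the measurable set
\[
D_m=\{w\in X:\ w(u)>0\text{ for all }u\in U_m\}.
\]
If $w\in D_m$ and $s=-u\in S_m$, then $(T^sw)(\one)=-w(u)<0$. Since $\one\in U_m$, this gives $T^sw\notin D_m$. Hence $D_m\cap T^sD_m=\varnothing$ for every $s\in S_m$.

It remains to show that $\mu(D_m)\to\frac12$. Put $\eta_n(w)=2n\max_I|w(1_I)|$, where $I$ runs over the cells of level $n$. By linearity,
\begin{equation}\label{flip}
|w(x)-w(y)|\le\eta_n(w)\quad\text{if $x,y\in H_n$ differ on at most $n$ cells of level $n$.}
\end{equation}
Each of the $2^n$ variables $w(1_I)$ has variance $2^{-n}$, hence fourth moment $3\cdot4^{-n}$. Bounding the maximum of their fourth powers by the sum gives
\begin{equation}\label{moment}
\E\,\eta_n^4\le(2n)^4\cdot2^n\cdot3\cdot4^{-n}=48\,n^4\,2^{-n}.
\end{equation}
Thus $\E\sum_n\eta_n^4<\infty$, and so $\eta_n\to0$ almost surely. By \eqref{flip} with $y=\one$, we have $w\in D_m$ as soon as $w(\one)>\sup_{n\ge m}\eta_n(w)$. Therefore the sets $D_m$ increase, up to a null set, to $\{w:w(\one)>0\}$, which has measure $\frac12$.
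\end{proof}

This completes the proof of the main theorem of \cite{G}, in its quantitative form.

\section{Difference sets and sumsets}\label{sec:density}

In multiplicative notation the difference set of $A$ is $AA=\{xy:x,y\in A\}$, and the sumset in (d) is $S_mE$.

\begin{proof}[Proof of \textup{(c)} and \textup{(d)}]
First we note that
\begin{equation}\label{pws}
gBB\cap S_m\ne\varnothing\quad\text{for all $m$, all $g\in G$ and all piecewise syndetic $B$.}
\end{equation}
Indeed, let $F$ be finite with $FB$ containing a translate of every finite set. Take $n$ as in \eqref{colour} for $r=|F|$, and $t$ with $tH_n\subseteq FB$. Colour $x\in H_n$ by some $f\in F$ with $ftx\in B$. Then \eqref{colour} gives $xy=(ftx)(fty)\in BB\cap gS_m$, which proves \eqref{pws}.

Next let $D_m'=\{w:\ w(uv)>0\text{ for all }u,v\in U_m\}$. Suppose that $u$ and $v$ come from levels $n\le n'$ in the definition of $U_m$. Then \eqref{flip} gives $|w(u)-w(\one)|\le\eta_n(w)$ and $|w(uv)-w(u)|\le\eta_{n'}(w)$. So $w\in D_m'$ as soon as $w(\one)>2\sup_{n\ge m}\eta_n(w)$, and $\mu(D_m')\to\frac12$ as before. Fix any $m$ with $\mu(D_m')>(1-\eps)/2$.

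The proportion of $x\in H_n$ with $T^xw\in D_m'$ is a function of $w$ with values in $[0,1]$ and mean $\mu(D_m')$. By the reverse Fatou lemma, its $\limsup$ as $n\to\infty$ exceeds $(1-\eps)/2$ for some $w$. Fix this $w$, and put
\[
A=\{x\in G:\ w(xuv)>0\text{ for all }u,v\in U_m\},\qquad
C=\{x\in G:\ w(xu)>0\text{ for all }u\in U_m\}.
\]
Then $A\subseteq AU_m\subseteq C$, and $A$ has upper density greater than $(1-\eps)/2$ along the F{\o}lner sequence $(H_n)$.

If $x,y\in C$ and $xy=-u\in S_m$, then $0<w(y)=-w(xu)<0$, which is absurd. So $CC\cap S_m=\varnothing$. By \eqref{pws}, $CC$ contains no set $gBB$ with $B$ piecewise syndetic. Since $AA\subseteq CC$, this proves (c). It also shows that $C$ is not piecewise syndetic.

Finally let $E=A\cup(-A)$. The union is disjoint because $w>0$ on $A$, and $-\one\in H_n$ for all $n$, so $d^*(E)>1-\eps$. For every finite $F$ we have $FS_mE\subseteq(F\cup(-F))\,C$. As $C$ is not piecewise syndetic, neither is $S_mE$. This proves (d).
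\end{proof}

\section{Two complements}

Neither of the following is needed for Theorem~\ref{main}.

\subsection*{An explicit set, without Gaussian measure}
For large $m$, part (c) holds with
\[
A_m=\Bigl\{x\in G:\ \int_0^1xu>0\text{ for all }u\in U_m\Bigr\}.
\]
We have $A_mA_m\cap S_m=\varnothing$ exactly as for $C$, so by \eqref{pws} only the density needs proof. Choose $x\in H_N$ uniformly at random and put $w(f)=2^{N/2}\int xf$. Let $I$ be a cell of level $n$. If $n\le N$, then $w(1_I)$ is $2^{-N/2}$ times a sum of $2^{N-n}$ independent signs, so $\E\,w(1_I)^4\le3\cdot4^{-n}$. If $n>N$, then $w(1_I)^4=4^N16^{-n}\le4^{-n}$. So \eqref{flip} and \eqref{moment} still hold, and $x\in A_m$ whenever $w(\one)>1/m\ge\sup_{n\ge m}\eta_n(w)$. Markov's inequality and the central limit theorem give
\[
\liminf_{N\to\infty}\frac{|A_m\cap H_N|}{|H_N|}\ \ge\ \mathbb P(Z>1/m)-48\,m^4\sum_{n\ge m}n^42^{-n},
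\]
where $Z$ is a standard Gaussian. The right side tends to $\frac12$ as $m\to\infty$.

\subsection*{Larger balls}
In the notation of \cite{G}, $S_m=\bigcup_{n\ge m}V(n,n)$. So $S_m$ contains a Hamming ball at every large level, whereas \cite{G} uses a sparse sequence of levels.\footnote{The side remark (V3) in \cite[\S3.5]{G}, which is not used there, says that balls of radius $cn$ are density recurrent. That radius should be $c2^n$, since the cube of level $n$ has dimension $2^n$.}
The radius $n$ can be replaced by $k_n=\lfloor2^{\alpha n}\rfloor$ for any fixed $0<\alpha<\frac12$. For \eqref{colour}, take $n$ so large that also $k_n\ge2r$. In the proof of (b), put $\eta_n=2k_n\max_I|w(1_I)|$ and choose an integer $q>1/(1-2\alpha)$. Then $\E\,\eta_n^{2q}=O_q\bigl(2^{n(1-q(1-2\alpha))}\bigr)$ is summable, so again $\eta_n\to0$ almost surely. The rest of Sections~\ref{sec:main} and~\ref{sec:density} is unchanged.

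\end{document}
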